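# Discontinuous localization of light at phase slips in two-dimensional photonic lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the ground state of a square Kerr lattice with two equal intersecting phase slips changes discontinuously with power, for every slip strength that binds a linear mode. When the slip coupling is at least $\sqrt2$ times the bulk coupling, the jump is the symmetry breaking itself, and it occurs while the symmetric mode is still stable. At a single slip, the passage from the quasi-one-dimensional (1D) mode to a two-dimensional (2D) soliton involves a jump for all coupling ratios up to $\sqrt2$, whereas a sufficiently strong single slip breaks symmetry continuously.

---

Arrays of nonlinear waveguides confine light either by self-trapping or by guiding it along a defect [1]. In a perfect 2D Kerr lattice, self-trapping requires a finite power [2,3], while a defect can bind arbitrarily weak beams. A lattice with a defect must therefore pass from one mechanism to the other as the power grows. Whether it does so smoothly matters for its use as a switch.

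A phase slip is a line of bonds with modified coupling. Apalkov and Raikh showed that two crossing slips bind a linear mode [4], and Molina and Kivshar computed the nonlinear modes and their stability [5,6]. Szameit *et al.* [7] observed such modes. They described a symmetric mode that loses stability and gives way to an asymmetric one, and reported a sharp 1D–2D crossover at a single slip. These nonlinear results are numerical or experimental and concern selected couplings.

Abrupt transitions are known in related models. They have been found for small rings [8], linearly coupled lattices [9] and lattices with two nonlinear sites [10], by numerical continuation, variational approximation or exact solution of few-site problems. Rigorous theories of symmetry breaking treat continuum double wells [11]. For the unstable branch of the perfect 2D lattice, the evidence we know of is numerical or approximate [12].

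In this Letter we prove that the ground state at a symmetric intersection jumps for *every* binding slip strength. To our knowledge this is the first such proof for a phase-slip lattice. The lattice is infinite, all guides are nonlinear, and no small parameter is used. We also treat weak and very strong single slips.

We use the normalized coupled-mode equations of Ref. [7] on $\mathbb Z^2$,
$$i\dot\phi_n+(L\phi)_n+|\phi_n|^2\phi_n=0,\qquad (L\phi)_n=\sum_l C_{nl}\phi_l .$$
The nearest-neighbor couplings equal 1, except that they equal $C_H$ between two adjacent columns and $C_V$ between two adjacent rows. We take $C_H\ge C_V\ge1$ and $C_H>1$, so that $C_V=1$ is a single slip. Separation of variables gives $\|L\|=\Lambda=C_H+C_H^{-1}+C_V+C_V^{-1}$. If $C_V>1$, then $\Lambda$ is a simple isolated eigenvalue.

The power $P=\|\phi\|^2$ is conserved, and so is the negative of the Hamiltonian,
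$$F(\phi)=\langle\phi,L\phi\rangle+\tfrac12\sum|\phi_n|^4 .$$
A *ground state* attains the supremum $\mathcal F(P)$ of $F$ at fixed power. Up to a constant phase it is a positive solution of
$$\beta u=Lu+u^3. \tag{1}$$
We write $m=\max u_n^2$ and $K=\beta-L-3u^2$. For any positive solution and real $ug\in\ell^2$, Eq. (1) gives the standard identity
$$\langle ug,(\beta-L-u^2)ug\rangle=\sum_{\rm bonds}C_{nl}u_nu_l(g_n-g_l)^2 . \tag{2}$$
At a ground state, the second variation gives
$$\langle z,Kz\rangle\ge0\quad\text{for all real } z\perp u, \tag{3}$$
which is the condition behind the Vakhitov–Kolokolov criterion [13].

We say that the ground state *jumps* if the positive ground states of all powers form two disjoint classes with the following properties. Each class is closed in $\ell^2\setminus\{0\}$ and invariant under the lattice symmetries. The first contains all ground states of small power, and the second all those of large power. No continuous family of ground states then joins the two regimes. By Lemma 1 below, both classes occur at the largest power $P_c$ of the first class.

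**Theorem.**

*(a) If $C_H\le\sqrt2$, the ground state jumps, both for a single slip and for an intersection. The classes are $m<3\beta/5$ and $m>3\beta/5$. In the second class one guide carries more than $P/3$.*

*(b) If $C_H=C_V=c\ge\sqrt2$, the ground state jumps. The first class consists of the symmetric ground states, meaning those invariant under all eight symmetries of the cross, and $P_c\le3.67c+14.6/c$. On an interval of powers above $P_c$, the maximizers of $F$ among symmetric fields are no longer ground states, but they still form an orbitally stable set of modes.*

*(c) If $C_V=1$ and $C_H$ is sufficiently large, then for $C_H\le P\le3C_H$ the ground state is unique up to symmetries and depends continuously on $P$. In this interval it loses its mirror symmetry about the slip, and $m/\beta$ passes through $3/5$.*

Parts (a) and (b) together cover all symmetric intersections with $c>1$. Part (c) shows that (a) cannot hold for all single slips. We begin with compactness.

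**Lemma 1.** *Let $u^{(k)}\ge0$, $\|u^{(k)}\|^2\to P>0$ and $F(u^{(k)})\to\mathcal F(P)$. Then a subsequence converges in $\ell^2$ to a ground state, after translations along the slip if $C_V=1$.*

*Proof.* By scaling, $\mathcal F(P)/P$ is continuous and nondecreasing. It also exceeds $\Lambda$. For an intersection, use the linear mode as a trial field. For a single slip, use the transverse mode times an envelope of width $N$, which loses $O(N^{-2})$ in the quadratic term and gains order $N^{-1}$ in the quartic term.

Hence $\max u^{(k)}$ stays away from zero. Center each field at its maximum and pass to a weak limit $u\neq0$, of power $P'$. Each slip either stays at a fixed position or escapes to infinity. Let $F_\infty$ be the functional of the limiting lattice. The Brezis–Lieb lemma [14] says that $\sum (u^{(k)})^4-\sum(u^{(k)}-u)^4\to\sum u^4$. The quadratic terms split likewise, so
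$$\mathcal F(P)\le F_\infty(u)+\mathcal F(P-P').$$
Restoring an escaped slip cannot lower $F_\infty(u)$. If $P'<P$, rescaling $u$ therefore gives $F_\infty(u)<P'\mathcal F(P)/P$, which contradicts the last inequality. So the convergence is strong, and $u$ is a ground state of the restored lattice. In particular $u>0$. Restoring a slip would then raise $F$ strictly, so none has escaped. ∎

We also need the two extreme regimes. Since $\beta P=F+\frac12\sum u^4$, ground states have $\beta>\Lambda$, and so $m/\beta\to0$ as $P\to0$. A single-site trial field gives $\mathcal F\ge P^2/2$, whence $m\ge P-2\Lambda$. Since $m\le\beta\le\Lambda+m$, both $m/\beta$ and $m/P$ tend to 1 as $P\to\infty$.

First, we consider weak slips. The following lemma also applies to the perfect lattice.

**Lemma 2.** *Let $1\le C_V\le C_H\le\sqrt2$. A positive $\ell^2$ solution of (1) with $u_n^2=3\beta/5$ at some guide violates (3).*

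*Proof.* Suppose that (3) holds. Take that guide as the origin and put $v=u/u_0$, so that $v=\beta^{-1}Lv+0.6v^3$.

Let $M_k$ and $Q_k$ be the sums of $v^2$ and $0.6v^4$ over the shell $|i|+|j|=k$. Let $T_k$ be the sum of $\beta^{-1}C_{nl}v_nv_l$ over the bonds between shells $k-1$ and $k$. No bond lies within a shell, so
$$T_1=0.4,\qquad M_k=T_k+T_{k+1}+Q_k\quad(k\ge1). \tag{4}$$
Take $g=-\min(k,3)$ on shell $k\ge1$, and $g=y=M_1+2M_2+3M_{\ge3}$ at the origin. Then $ug\perp u$, and (2) and (3) give
$$0\le0.4(1+y)^2-1.2y^2+T_2+T_3-2Q_1-8Q_2-18Q_{\ge3}.$$
The first two terms equal $2.2-1.6y-0.8(y-1.5)^2$. From (4),
$$T_2+T_3=M_2-Q_2,\quad M_2+Q_1=M_1-0.4+T_3+Q_2,\quad T_3\ge M_3-Q_3-M_4 .$$
Using these in turn, the last two with weight 2, we obtain
$$3.6M_1+0.2M_2+6.8M_3+2.8M_4+11Q_2\le3. \tag{5}$$
We will show that Eq. (1) forces heavier tails than (5) allows.

Let $a_\pm$ and $b_\pm$ be the horizontal and vertical couplings of the origin, regarded as vectors $a,b\in\mathbb R^2$. We may assume $3\ge|a|^2\ge|b|^2\ge2$. Put $\gamma=1/\beta$, $k_x=\gamma|a|$, $k_y=\gamma|b|$ and $w=k_x^2+k_y^2$. Then
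$$\gamma^2\ge k_x^2/3\ge w/6,\qquad k_y^2\ge0.4w .$$
For $i,j\ge1$, and with sums over $\sigma,\tau=\pm1$, define
$$V_{i0}=\sum\frac{a_\sigma v_{\sigma i,0}}{|a|},\quad V_{0j}=\sum\frac{b_\tau v_{0,\tau j}}{|b|},\quad V_{ij}=\sum\frac{a_\sigma b_\tau v_{\sigma i,\tau j}}{|a||b|}.$$
Write $X=V_{10}$, $Y=V_{01}$ and $B=V_{11}$, and set
$$M=X^2+Y^2,\qquad S=k_yX+k_xY,\qquad D=(V_{21}+V_{12})/2 .$$
The equation at the origin reads $k_xX+k_yY=0.4$, so
$$wM\ge0.16 . \tag{6}$$
All couplings are at least 1. Summing (1) with the above weights and applying Jensen's inequality to the cubes gives
$$\begin{aligned}
X&\ge k_x+k_yB+\gamma V_{20}+0.3X^3, & B&\ge S+2\gamma D+0.15B^3,\\
V_{20}&\ge\gamma X+k_yV_{21}, & V_{21}&\ge\gamma(B+V_{22}+V_{31})+k_yV_{20},\\
V_{22}&\ge2\gamma D, & V_{31}&\ge\gamma V_{21},
\end{aligned} \tag{7}$$
together with the inequalities obtained by exchanging the axes. Since $k_y^2+3\gamma^2\ge w$, they imply $(1-w)D\ge\gamma(B+S/2)$. In particular $w<1$. With $\kappa=w/[3(1-w)]$ and $B^3\ge S^2B$, we find
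$$B\ge\frac{S(1+\kappa/2)}{1-\kappa-0.15S^2}. \tag{8}$$

The Cauchy–Schwarz inequality gives $M_1\ge M$, $M_2\ge B^2$, $Q_2\ge0.15B^4$, $M_3\ge2D^2$ and $M_4\ge6\gamma^2D^2\ge wD^2$. Thus (5) and (6) give $M\le5/6$ and $w\ge0.192$. The total coefficient of $D^2$ in (5) then exceeds 14, and
$$3.6M\le3-\Theta,\qquad \Theta=0.2B^2+1.65B^4+\frac{7\kappa(B+S/2)^2}{1-w}. \tag{9}$$

For any lower bound $B_*\in(0,1)$ on $B$, we have $k_y+k_xB\ge Y_0:=\sqrt w\,(\sqrt{0.4}+\sqrt{0.6}\,B_*)$. Hence (7) gives
$$Y\ge\frac{Y_0}{1-w/6-0.3Y_0^2}. \tag{10}$$
The denominators in (8) and (10) are positive because $B$ and $Y$ are.

Finally, $S=0.4(R+t)/(1+Rt)$, where $R=X/Y$ and $t=k_x/k_y\in[1,\sqrt{1.5}]$. This expression is nonincreasing in $R$, and also in $t$ when $R\ge1$. So $S\ge0.4/\sqrt{1.5}>0.326$ always, and
$$S\ge0.4\,\frac{R_*+\sqrt{1.5}}{1+\sqrt{1.5}\,R_*}\quad\text{if}\quad R_*\ge\max\Big(1,\sqrt{M/Y^2-1}\Big). \tag{11}$$

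We now apply these inequalities five times. In each row below, $w$ is replaced by its lower bound from (6). The bounds on $M$ and $Y$ use $\Theta$ and $B$ from the preceding row. Every entry is rounded in the safe direction before it is reused.

| $M\le$, by (9) | $Y\ge$, by (10) | $S\ge$, by (11) | $B\ge$, by (8) | $\Theta\ge$ |
|---|---|---|---|---|
| 5/6 | – | 0.326 | 0.374 | 0.258 |
| 0.762 | 0.463 | 0.381 | 0.447 | 0.424 |
| 0.716 | 0.514 | 0.389 | 0.462 | 0.490 |
| 0.698 | 0.530 | 0.392 | 0.468 | 0.519 |
| 0.690 | 0.536 | 0.393 | 0.471 | 0.534 |

The last row gives $M\le0.685$, so $M-0.15M^2<0.615$ and $w>0.23$.

On the other hand, multiply the inequalities (7) for $X$ and $Y$ by $X$ and $Y$, and add them. Using $V_{20}\ge\gamma X+\gamma k_y(B+k_yX)$ and its counterpart for $V_{02}$, we get
$$M-0.15M^2\ge0.4+SB+\frac{wM}6+\frac w6\,S\Big(B+\frac S2\Big)>0.621 .$$
This is a contradiction. ∎

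Since $m/\beta$ is continuous in $u$ and never equals $3/5$, the jump in (a) follows. In the second class, $\frac53mP>\beta P\ge\frac12(P^2+m^2)$, which gives $m>P/3$. This proves (a).

Next, we consider a symmetric intersection with $c\ge\sqrt2$. Continuous symmetry breaking would require a zero mode of $K$. We show that such a mode, combined with its diagonal reflection, would increase $F$ at fourth order. This extends to the infinite lattice the behavior known for an isolated four-site ring [8].

**Lemma 3.** *At a symmetric ground state, $K$ is bounded below by a positive constant on the real fields orthogonal to all symmetric fields.*

*Proof.* Label the quadrants by $\sigma,\tau=\pm1$, and the guides in each quadrant by $i,j\ge0$, counted from the slips. A field $f$ even or odd in $\sigma$ reduces to one quadrant with the convention $f_{-1,j}=\pm cf_{0j}$, and similarly for $\tau$. Sums in this proof run over one quadrant.

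*Step 1: the profile.* For fields even in both signs,
$$\frac F4=\sum\Big(4u^2+\frac{u^4}2\Big)-\sum_{\rm bonds}(u_n-u_l)^2+(c-1)\Big(\sum_ju_{0j}^2+\sum_iu_{i0}^2\Big).$$
Rearrange each row in decreasing order. The vertical bond sum does not increase, by the Hardy–Littlewood inequality. Neither does the horizontal one, since every gap between consecutive sorted values is crossed by some step of the original row.

The rearranged field is therefore a ground state with the same $\beta$. It has the same column $i=0$, since otherwise $F$ would increase. Equation (1) determines the other columns recursively, so $u$ was already nonincreasing in $i$. By symmetry it is nonincreasing in $j$.

Now put $\eta_{ij}=u_{ij}-cu_{i+1,j}$. With $L$ acting as on even fields,
$$(\beta-L-u^2+c\delta_{i0})\eta=cu_{i+1,j}(u_{ij}^2-u_{i+1,j}^2)\ge0 .$$
By (2), this operator has a strictly positive quadratic form. Testing with the negative part of $\eta$ gives $\eta\ge0$. Thus $u$ falls by a factor of at least $c$ at every step away from a slip.

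We have $m=u_{00}^2$. Put $r=u_{10}/u_{00}\le1/c$ and $\nu=u_{10}^2=mr^2$. Equation (1) at $(0,0)$ and $(1,0)$ gives
$$\beta=2c+2r+m,\qquad(\beta-c-2/c-\nu)\,r\le1. \tag{12}$$
As $c\ge2/c$, it follows that $\nu\le r(1-2r^2)/(1-r^2)<0.34$. The last bound holds because the minimum of $2r^3-0.34r^2-r+0.34$ on $[0,1]$, attained at $r=0.4688\ldots$, exceeds $0.002$.

By (2), $\beta-L-u^2\ge0$. The even trial field $\lambda^{i+j}$ therefore gives
$$\beta\ge4\lambda+2c(1-\lambda^2)+m(1-\lambda^2)^2 .$$
Set $E=\beta-c-1/c$. Taking $\lambda=1/\sqrt2$ with $m\ge2\nu$, and then $\lambda=1/2$, we get
$$E\ge2.12+\nu/2,\qquad E\ge2+9m/16 . \tag{13}$$
From (12) and the inequality of arithmetic and geometric means,
$$E\ge0.707+m+2\sqrt{\nu/m}\ge0.707+3\nu^{1/3}. \tag{14}$$

*Step 2: reduction to one zero mode.* On the subspace in the lemma, $K\ge0$ by (3), and its essential spectrum is bounded below by $\beta-\Lambda>0$. So it suffices to exclude a zero mode $z$, which we may take to have definite parities.

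Up to transposition, $z$ is odd–even, odd–odd, or even–even with $z_{ij}=-z_{ji}$. In the second case, re-extend its values on one quadrant as an odd–even field. This does not increase $\langle z,Kz\rangle$. In the third case, keep only the values with $i>j$ and extend them in the same way. The form stays zero because $z$ vanishes on the diagonal. Taking absolute values within the quadrant does not increase the form either.

We thus obtain an odd–even zero mode $\xi$ that is nonnegative on the quadrant. Any such nonzero mode is strictly positive there, by $K\xi=0$. Normalize it by $\xi_{00}=1$. Its equations at $(0,0)$ and $(0,1)$ are
$$\beta-3m=\xi_{10}+\xi_{01},\qquad(\beta+c-3\nu)\xi_{01}=1+\xi_{11}+\xi_{02}. \tag{15}$$
The first of these and (12) give $m<c+r\le3c/2$.

*Step 3: localization of the zero mode.* Suppose that $0<\alpha\le c$, $0<\rho\le1$ and
$$E-3\nu\ge\rho+1/\alpha,\qquad E-\tfrac32\nu\ge\rho+1/\rho . \tag{16}$$
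Define $\bar\xi_{0j}=c^{-j}$, and $\bar\xi_{ij}=\alpha\rho^{i-1}c^{-j}$ for $i\ge1$. We have $u^2\le\nu$ away from $(0,0)$, and $u^2\le\nu/2$ for $i\ge2$. Hence $K\bar\xi\ge0$ away from $(0,0)$.

It follows that $\zeta=\max(\xi-\bar\xi,0)\in\ell^2$ satisfies $\langle\zeta,K\zeta\rangle\le0$. So $\zeta$ is a nonnegative zero mode that vanishes at $(0,0)$, and it must vanish identically. Thus (16) implies $\xi\le\bar\xi$. We use this twice.

First, (16) holds for $(\alpha,\rho)=(1.3,1)$, because $E-3\nu\ge1.77$ and $E-\frac32\nu\ge2$. For $\nu\le0.12$ this follows from (13). For $0.12\le\nu\le0.34$, the lower bounds from (14) are concave in $\nu$, and at the two endpoints they exceed $(1.82,\,2.00)$ and $(1.78,\,2.29)$.

Hence $\xi_{10}\le1.3$, and (15) gives $\xi_{01}\le2.42/5.3<0.46$. So $\beta-3m<1.76$. Since $\beta\ge4.12+9m/16$ by (13), we conclude that $m>0.96$.

Now (13) gives $E\ge2.54$. The middle expression in (14) increases with $m$ in this range, so also $E\ge1.667+2.04\sqrt\nu$. Use the first bound for $\nu\le0.2$, and the second, again by concavity, for $0.2\le\nu\le0.34$. They give $E-3\nu\ge1.83$ and $E-\frac32\nu\ge2.24$. Therefore (16) holds for $(\alpha,\rho)=(0.83,0.62)$. With $c^{-4}\le1/4$,
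$$\sum_{i\ge1,\;j\ne i}\xi_{ij}^4\le\alpha^4\Big[\frac{13}{12}+\frac43\,\frac{\rho^4}{1-\rho^4}\Big]<0.63 . \tag{17}$$

*Step 4: a better field.* Put $\theta_{ij}=\epsilon\,\xi_{ij}/u_{ij}$ and $\varphi_{ij}=\theta_{ji}$, and define on the four quadrants
$$\psi=u\,(\cos\theta+\sigma\sin\theta)(\cos\varphi+\tau\sin\varphi).$$
Summing over $\sigma$ and $\tau$ shows that $\psi$ has exactly the power of $u$, and that
$$\begin{aligned}
\frac{F(\psi)}4={}&2\sum_{\rm bonds}u_nu_l\cos(\theta_n-\theta_l)\cos(\varphi_n-\varphi_l)+2c\sum_ju_{0j}^2\cos2\theta_{0j}\\
&+\frac12\sum u^4(1+\sin^22\theta)(1+\sin^22\varphi).
\end{aligned}$$
Apply $\cos x\cos y\ge1-(x^2+y^2)/2$ in the first sum. Apply $\sin^2x\ge x^2-x^4/3$ to the terms containing a single squared sine. By (2), the terms of order $\epsilon^2$ add up to a multiple of $\langle\xi,K\xi\rangle=0$.

The remaining quantities $\cos2\theta-1+2\theta^2$ and $\sin^22\theta\,\sin^22\varphi$ are nonnegative, so Fatou's lemma applies even if $\xi/u$ is unbounded. We obtain
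$$\liminf_{\epsilon\to0}\frac{3[F(\psi)-F(u)]}{64\,\epsilon^4}\ge\frac32\sum\xi_{ij}^2\xi_{ji}^2+\frac c4\sum_j\frac{\xi_{0j}^4}{u_{0j}^2}-\sum\xi_{ij}^4 .$$
The site $(0,0)$ contributes $\frac12+\frac c{4m}\ge\frac23$. The other diagonal sites contribute nonnegative amounts. So do the other sites with $i=0$, because $c>4\nu$. By (17), all remaining sites together contribute more than $-0.63$. Hence $F(\psi)>F(u)$ for small $\epsilon$, which is impossible at a ground state. ∎

To deduce (b), write a real field near a symmetric ground state as $s+z$, where $s$ is its symmetric part. Let $\tilde s$ be $s$ rescaled to the power of $s+z$, and put $\beta_s=(\langle s,Ls\rangle+\sum s^4)/\|s\|^2$. The term linear in $z$ vanishes by symmetry, so Lemma 3 gives
$$F(s+z)=F(\tilde s)-\langle z,(\beta_s-L-3s^2)z\rangle+O(\|z\|^3)\le F(\tilde s)-\delta\|z\|^2 \tag{18}$$
with some $\delta>0$. Every nearby ground state is therefore symmetric, and both classes are closed.

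At large power $m>P/4$, so the ground states are not symmetric. For small power, let $u'$ be the image of $u$ under a symmetry of the cross. Then $d=u-u'$ is orthogonal to the linear mode and satisfies $(\beta-L)d=(u^2+uu'+u'^2)d$. This forces $d=0$ once $3P$ is smaller than the spectral gap below $\Lambda$. Hence the ground state jumps.

Symmetric fields satisfy $F/P\le2c+2/c+P/8$. Placing the power fractions $0.70,\,0.13,\,0.04,\,0.13$ around the four central guides gives $F/P\ge1.495c+0.2627P$. Comparing the two yields the bound on $P_c$. For large $c$ this bound lies below $4c$, the power at which the symmetric mode of the isolated ring becomes unstable.

It remains to prove stability above $P_c$. The symmetric ground states at $P_c$ form a compact set, so (18) holds uniformly in a neighborhood of that set. For $P$ close to $P_c$, Lemma 1 places every nonnegative symmetric near-maximizer well inside this neighborhood. A symmetric maximizing sequence thus has a nonzero weak limit. The splitting argument of Lemma 1, applied among symmetric fields, makes the convergence strong.

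By (18) and $F(\phi)\le F(|\phi|)$, the resulting modes maximize $F$ among *all* nearby fields of the same power. Local maximizing sequences converge to them, up to a phase and along subsequences. Conservation of $F$ and $P$ then prevents a solution that starts close to this set from leaving its vicinity, which is the Cazenave–Lions argument [15]. This proves (b).

Finally, we consider a strong single slip. Put $u=\sqrt{C_H}\,U$ and $p=P/C_H\in[1,3]$. Then
$$F/C_H^2=\langle U,L_0U\rangle+\tfrac12\sum U^4+C_H^{-1}\langle U,L_1U\rangle ,$$
where $L_0$ couples only the pairs across the slip, $\|L_0\|=1$ and $\|L_1\|\le4$. At $C_H^{-1}=0$, a pair with intensities $p(1\pm t)/2$ has the value
$$\Phi=p\sqrt{1-t^2}+p^2(1+t^2)/4 .$$
This has a strictly negative second derivative in $t^2$, and it is largest at $t^2=\max(0,1-4/p^2)\le5/9$. The best value per unit power increases strictly with $p$ and exceeds that of an isolated guide. As $C_H\to\infty$, the ground states therefore concentrate on one pair, with $|t|<0.8$, uniformly in $p$.

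Let $W$ be the field on the other guides, so that the pair has power $p-\|W\|^2$. At $C_H^{-1}=0$, the leading term in $W$ is $\langle W,(L_0-\partial_p\Phi)W\rangle$. It is negative definite because $\partial_p\Phi\ge1.1$.

The analytic implicit function theorem now eliminates $W$. The reduced functional is analytic in $(t,p,C_H^{-1})$ and even in $t$, so it remains strictly concave in $t^2$ for large $C_H$. Its maximizer $t^2$ is thus unique and continuous in $p$. At $p=1$ it is zero, and $m/\beta$ is close to $1/3$. At $p=3$ it is close to $5/9$, and $m/\beta$ is close to $(3+\sqrt5)/6$. This proves (c). A similar change from subcritical to supercritical behavior was found numerically for coupled chains [9].

In conclusion, we have shown that no continuous family of ground states connects the linear mode of a symmetric phase-slip intersection with the high-power soliton. For $c\ge\sqrt2$, an asymmetric mode takes over while the symmetric one is still stable, so there is always an interval of bistability. For a single slip with $C_H\le\sqrt2$, a crossover of the kind observed in Ref. [7] contains a true discontinuity of the ground state.

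These results concern stationary states of the infinite lattice, and do not describe their excitation in a finite sample. For $1<c<\sqrt2$, we have not shown that the state just before the jump is symmetric. Unequal strong slips, single slips of intermediate strength and surface modes remain open.

---

[1] D. N. Christodoulides, F. Lederer, and Y. Silberberg, Nature **424**, 817 (2003).

[2] S. Flach, K. Kladko, and R. S. MacKay, Phys. Rev. Lett. **78**, 1207 (1997).

[3] M. I. Weinstein, Nonlinearity **12**, 673 (1999).

[4] V. M. Apalkov and M. E. Raikh, Phys. Rev. Lett. **90**, 253901 (2003).

[5] M. I. Molina and Yu. S. Kivshar, Opt. Lett. **33**, 917 (2008).

[6] M. I. Molina and Yu. S. Kivshar, Phys. Rev. A **80**, 063812 (2009).

[7] A. Szameit, M. I. Molina, M. Heinrich, F. Dreisow, R. Keil, S. Nolte, and Yu. S. Kivshar, arXiv:1004.3728 (2010).

[8] P. Buonsante, P. G. Kevrekidis, V. Penna, and A. Vezzani, Phys. Rev. E **75**, 016212 (2007).

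[9] G. Herring, P. G. Kevrekidis, B. A. Malomed, R. Carretero-González, and D. J. Frantzeskakis, Phys. Rev. E **76**, 066606 (2007).

[10] V. A. Brazhnyi and B. A. Malomed, Phys. Rev. A **83**, 053844 (2011); arXiv:1403.6653 (2014).

[11] E. Kirr, P. G. Kevrekidis, E. Shlizerman, and M. I. Weinstein, SIAM J. Math. Anal. **40**, 566 (2008); E. Kirr, P. G. Kevrekidis, and D. E. Pelinovsky, Commun. Math. Phys. **308**, 795 (2011).

[12] P. L. Christiansen *et al.*, Phys. Rev. B **54**, 900 (1996); "Fundamental site-centered DNLS states in two- and three-dimensional lattices: a comparative study," arXiv:2612.18816 (2026).

[13] N. G. Vakhitov and A. A. Kolokolov, Radiophys. Quantum Electron. **16**, 783 (1973).

[14] H. Brezis and E. H. Lieb, Proc. Amer. Math. Soc. **88**, 486 (1983).

[15] T. Cazenave and P.-L. Lions, Commun. Math. Phys. **85**, 549 (1982).
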